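\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\tha}{\theta}
\newcommand{\la}{\lambda}
\newcommand{\ph}{\varphi}
\newcommand{\ti}{\mathrm i}
\newcommand{\ee}{\mathbf e}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Spin helices and three-colourings]{Spin helices in the supersymmetric XYZ chain and three-colourings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute a family of correlation functions of arbitrary length for the infinite supersymmetric XYZ chain. It includes the probability that $k$ consecutive spins form a helix. Up to an elementary factor, these correlation functions are domain wall partition functions of the 8VSOS model, that is, weighted sums over three-colourings of a square. This is an elliptic extension of the Razumov--Stroganov formula, which expresses the emptiness formation probability of the XXZ chain through the number of alternating sign matrices.
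\end{abstract}

\maketitle

\section{Introduction}

In the infinite XXZ chain with $\Delta=-1/2$, the probability that $k$ consecutive spins point up is
\begin{equation}\label{rs}A_k/2^{k^2},\end{equation}
where $A_k$ is the number of $k\times k$ alternating sign matrices. This was conjectured by Razumov and Stroganov \cite{rs} and derived by Kitanine, Maillet, Slavnov and Terras \cite{kmst}. Cantini \cite{c} obtained a version for finite chains. Since $A_k$ is a domain wall partition function, \eqref{rs} links the ground state of a spin chain directly to an enumeration problem.

Both sides of this link have elliptic deformations. The XXZ chain belongs to the family of supersymmetric XYZ chains, and the enumeration of alternating sign matrices extends to the 8VSOS and three-colour models \cite{r0,r1}. Rosengren \cite{r2} showed that the special polynomials arising in these two settings \cite{mb,r1,zj} belong to a single family, and pointed out that a reason for this was missing.

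For correlation functions of the infinite XYZ chain, there are integral formulas obtained from vertex operators \cite{lp} and a conjectural algebraic formula \cite{bj}. In the supersymmetric case, Hagendorf and Rosengren \cite{hr} computed the nearest-neighbour correlations of finite chains, under an assumption on the $Q$-operator. They listed the emptiness formation probability among the open problems, and suggested that three-colourings should enter the combinatorics of the chain.

In the present paper, we prove an elliptic extension of \eqref{rs}. The string of parallel spins is replaced by a \emph{helix} built from Baxter's intertwining vectors. Our main result, Theorem \ref{mt}, states that the expectation value of the projection onto a helix of length $k$ converges, as the chain grows, to an elementary factor times a domain wall partition function of size $k+1$. Thus, these correlation functions of the XYZ chain are weighted counts of three-colourings. Two features are invisible in \eqref{rs}. The modular parameter of the partition function is half that of the chain, and there is one extra row and column. The proof does not rely on any conjecture or on the Bethe ansatz.

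The theorem is stated in \S\ref{ps}. In \S\ref{gs}, we construct an inhomogeneous extension of the ground state and find its overlap with a long helix. This leads in \S\ref{fs} to an exact formula for finite chains, Proposition \ref{fp}, and to a $k\times k$ determinant. In \S\ref{is}, we compute the limit of the determinant and identify it with the partition function.

\section{Preliminaries}\label{ps}

\subsection{Notation}
Throughout, $\tau\in\ti\mathbb R_{>0}$ and
$$\eta=2/3,\qquad \Lambda=\mathbb Z+\tau\mathbb Z,\qquad \ee(x)=e^{\pi\ti x}.$$
We write $\tha_j(x|\tau)$ for the Jacobi theta function $\vartheta_j(\pi x|\tau)$ of \cite{ww}, and
$$\tha_j(x)=\tha_j(x|\tau),\qquad \tha=\tha_1,\qquad [x]=\tha_1\big(\tfrac x2\big|\tfrac\tau2\big),\qquad \{x\}=\tha_1\big(\tfrac{3x}2\big|\tfrac{3\tau}2\big).$$
Then $\tha(x)=C[x][x+1]$ for a constant $C$. We will constantly use that $\tha(x+3\eta)=\tha(x)$ and $[x+3\eta]=-[x]$. For a vector $z$, we write $|z|=\sum_jz_j$. The symbol $\sim$ means equality up to a non-zero constant factor.

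We equip $V=\mathbb C^2$ with the form $\langle a,b\rangle=\det(a,b)$, extended multiplicatively to tensor powers. Baxter's intertwining vector
$$\ph(x)=\big(\tha_3(x|2\tau),\tha_2(x|2\tau)\big)^t\in V$$
is even, has period $3\eta$, and satisfies
\begin{gather}
\label{pq}\ph(x+1)=\sigma^z\ph(x),\qquad \ph(x+\tau)=\ee(-x-\tau/2)\,\sigma^x\ph(x),\\
\label{pp}\langle\ph(x+y),\ph(x-y)\rangle=\tha(x)\tha(y),\qquad \langle\ph(x+y),\sigma^x\ph(x-y)\rangle=\tha_4(x)\tha_4(y).
\end{gather}
With $\sigma^y$ or $\sigma^z$ in place of $\sigma^x$, the last pairing is proportional to $\tha_3(x)\tha_3(y)$ or $\tha_2(x)\tha_2(y)$.

\subsection{Spin helices}
Let $N=2n+1$. The periodic supersymmetric XYZ chain has the Hamiltonian
$$H=-\frac12\sum_{j=1}^N\Big((1+\zeta)\sigma^x_j\sigma^x_{j+1}+(1-\zeta)\sigma^y_j\sigma^y_{j+1}+\frac{\zeta^2-1}2\sigma^z_j\sigma^z_{j+1}\Big),$$
where $\zeta=\tha_1(\eta|2\tau)^2/\tha_4(\eta|2\tau)^2$ ranges over $(0,1)$. Up to rotation and scaling, this covers all chains with distinct real couplings such that $J_xJ_y+J_yJ_z+J_zJ_x=0$ and $J_x+J_y+J_z>0$.

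Hagendorf and Li\'enardy \cite{hl} proved that the lowest eigenvalue of $H$ is $-N(3+\zeta^2)/4$, with multiplicity two. The symmetries $X=\prod_j\sigma_j^x$ and $\prod_j\sigma_j^z$ anticommute, so there is a unique ground state with $X=1$. We denote expectation values in this state by $\langle\,\cdot\,\rangle_N$.

Let $E(\mu,\nu)$ be the projection onto $\ph(\mu+\nu)$ along $\ph(\mu-\nu)$, that is,
$$E(\mu,\nu)a=\frac{\langle\ph(\mu-\nu),a\rangle}{\tha(\mu)\tha(-\nu)}\,\ph(\mu+\nu).$$
We are interested in the correlation functions
$$P_{k,N}(\mu,\nu)=\big\langle E(\mu+\eta,\nu)\otimes E(\mu+2\eta,\nu)\otimes\dots\otimes E(\mu+k\eta,\nu)\otimes\id\big\rangle_N.$$
The ground state with $X=-1$ gives $P_{k,N}(\mu+1,\nu)$.

The projections are orthogonal if $\nu=(1+\tau)/2$ and $\mu+\nu\in\mathbb R$, and also if $\nu=1/2$ and $\mu\in\mathbb R+\tau/2$. Then, $P_{k,N}$ is the probability of finding $k$ consecutive spins in the helix state $\bigotimes_j\ph(\mu+\nu+j\eta)$. In the first case, this state tends to $|{\uparrow\dotsm\uparrow}\rangle$ in the XXZ limit $\tau\to\ti\infty$.

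\subsection{The domain wall partition function}
A \emph{state} of size $m$ is an integer matrix $(h_{ij})_{0\le i,j\le m}$ whose adjacent entries differ by $1$, with $h_{0j}=h_{j0}=j$ and $h_{mj}=h_{jm}=m-j$. There are $A_m$ states. Reduction modulo $3$ identifies them with three-colourings satisfying domain wall boundary conditions. To the block $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with $d=h_{ij}$ we assign the weight
$$\begin{cases}[\xi+\eta],&a\neq d,\\ [\xi][\mu+b\eta]/[\mu+a\eta],&a=d,\ b\ne c,\\ [\eta][\mu+a\eta-(b-a)\xi]/[\mu+a\eta],&a=d,\ b=c,\end{cases}$$
where $\xi=x_i-y_j+\eta$. Let $Z_m(x;y;\mu)$ be the sum over all states of the product of these weights. Up to normalization and an affine change of variables, this is the 8VSOS partition function of \cite{r0}. Where $x_i=y_j$, it reduces to the three-colour model, each interior square of colour $a$ having weight $\pm[\mu+a\eta]^{-3}$; see \cite[\S8]{r0}.

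In our notation, \cite[Prop.\ 3.1, Lemmas 3.2 and 3.3]{r0} take the following form.

\begin{lemma}\label{zl}
The function $Z_m$ is symmetric in $x$ and in $y$. It is entire in $x_1$, and
\begin{equation}\label{zq}\begin{split}Z_m|_{x_1\mapsto x_1+2}&=(-1)^mZ_m,\\ Z_m|_{x_1\mapsto x_1+\tau}&=(-1)^m\ee\big(|y|+\mu-m(x_1+\eta+\tau/2)\big)Z_m.\end{split}\end{equation}
With $\hat x=(x_2,\dots,x_m)$, $\hat y=(y_2,\dots,y_m)$ and $\xi$ running over the entries of $\hat x$ and $\hat y$,
\begin{align*}
Z_m|_{x_1=y_1+\eta}&=-\frac{[\eta][\mu+m\eta]}{[\mu+(m-1)\eta]}\prod_\xi[\xi-y_1+\eta]\;Z_{m-1}(\hat x;\hat y;\mu),\\
Z_m|_{x_1=y_1-\eta}&=[\eta]\prod_\xi[\xi-y_1-\eta]\;Z_{m-1}(\hat x;\hat y;\mu+\eta).
\end{align*}
\end{lemma}

\subsection{Statement of the main result}

\begin{theorem}\label{mt}
For each $k\geq 1$, the limit of $P_{k,N}(\mu,\nu)$ as $N=2n+1\to\infty$ exists and equals
\begin{equation}\label{mf}\left(\frac{[1/3]}{[2/3][1]}\right)^{k^2}\frac{[\mu+1+(k+1)\eta]}{[\mu+1+\eta]\,[\nu]^k[\nu+1]^k}\,\frac{Z_{k+1}(0,\dots,0,-\nu;\,0,\dots,0,1-\nu;\,\mu)}{Z_1(-\nu;1-\nu;\mu)}.\end{equation}
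\end{theorem}

Here, $Z_1(-\nu;1-\nu;\mu)=[\eta][\mu+1-\eta]/[\mu]$. The theorem holds whenever the projections are defined, with \eqref{mf} interpreted by continuity if necessary.

To see the relation to \eqref{rs}, take $\nu=(1+\tau)/2$, fix $\mu+\nu\in\mathbb R$ and let $\tau\to\ti\infty$. The $A_k$ states with $h_{kk}=0$ then dominate, and their weights become equal. Since $[1/3]/[1]\to1/2$, the expression \eqref{mf} tends to $A_k/2^{k^2}$.

\section{The inhomogeneous ground state}\label{gs}

\subsection{The vertex-face correspondence}
We normalize the eight-vertex $R$-matrix as
$$S(z)=\frac1{a+b}\begin{pmatrix}a&0&0&d\\0&c&b&0\\0&b&c&0\\d&0&0&a\end{pmatrix},\qquad
\begin{aligned}a&=\tha_4(\eta|2\tau)\tha_1(\eta-z|2\tau)\tha_4(z|2\tau),\\ b&=-\tha_4(\eta|2\tau)\tha_4(\eta-z|2\tau)\tha_1(z|2\tau),\\ c&=\tha_1(\eta|2\tau)\tha_4(\eta-z|2\tau)\tha_4(z|2\tau),\\ d&=-\tha_1(\eta|2\tau)\tha_1(\eta-z|2\tau)\tha_1(z|2\tau).\end{aligned}$$
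We need the following standard facts \cite{b,zj}. The matrix $S$ satisfies the braid Yang--Baxter equation, $S(0)=\id$ and $S(z)S(-z)=\id$. It is self-adjoint for $\langle\,,\rangle$ and commutes with each $\sigma^a\otimes\sigma^a$. Moreover,
\begin{equation}\label{sq}S(z\pm1)\sigma_1^z=\sigma_2^zS(z),\qquad S(z\pm\tau)\sigma_1^x=\sigma_2^xS(z).\end{equation}
The function $\tha(\eta+z)S(z)$ is entire. At $z=-\eta$, its kernel is spanned by $s=|{\uparrow\downarrow}\rangle-|{\downarrow\uparrow}\rangle$. Finally,
\begin{gather}\label{fu}S_{23}(z-\eta)S_{12}(z)(p\otimes s)=s\otimes p,\qquad p\in V,\\
\label{sh}\sum_{j=1}^NS'_{j,j+1}(0)\sim H+N(3+\zeta^2)/4.\end{gather}
If $z'$ is a permutation of $z=(z_1,\dots,z_M)$, we let $S_{z',z}$ be the corresponding product of the operators $S_{i,i+1}(z_i-z_{i+1})$, each of which accompanies an exchange of neighbouring variables.

For generic $\la$ and $\epsilon\in\{\pm\}^M$, let
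$$v_\epsilon(z)=\bigotimes_{j=1}^M\ph(\epsilon_j\la_j+z_j),\qquad \la_j=\la+(\epsilon_1+\dots+\epsilon_{j-1})\eta.$$
By \eqref{pp},
\begin{equation}\label{vo}\langle v_{\epsilon'}(-z),v_\epsilon(z)\rangle=\delta_{\epsilon\epsilon'}\prod_j\tha(\epsilon_j\la_j)\tha(-z_j).\end{equation}
Baxter's vertex-face relations \cite{b} state that, with $z=z_1-z_2$,
\begin{align}
\label{va}\tha(\eta+z)S(z)v_{++}(z_1,z_2)&=\tha(\eta-z)\,v_{++}(z_2,z_1),\\
\label{vb}\tha(\eta+z)S(z)v_{-+}(z_1,z_2)&=\frac{\tha(-z)\tha(\la-\eta)}{\tha(\la)}\,v_{+-}(z_2,z_1)\\
\notag&\quad+\frac{\tha(\eta)\tha(\la-z)}{\tha(\la)}\,v_{-+}(z_2,z_1).
\end{align}
The remaining two relations follow by reversing all signs $\epsilon_j$ and the sign of $\la$. We also write
$$h(x;z)=\bigotimes_j\ph\big(x+(j-1)\eta+z_j\big),\qquad D(z)=\prod_{i<j}\tha(\eta+z_i-z_j).$$

For $I\subseteq\{1,\dots,M\}$, let $J$ be its complement, $m=\#I$ and $l=\#J$. Define
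$$\ell_I(a)=\big\langle v_{+^l-^m}(-z_J,-z_I),S_{(z_J,z_I),z}\,a\big\rangle,\qquad v_I=S_{z,(z_I,z_J)}\,v_{-^m+^l}(z_I,z_J).$$
The next result is a form of the orthogonality of elliptic weight functions \cite{tv}.

\begin{lemma}\label{ol}
For generic $z$, each $a\in V^{\otimes M}$ equals $\sum_I\ell_I(a)v_I/N_I$, where
$$N_I=\frac{\prod_{j=-m}^l\tha(\la+j\eta)}{\tha(\la+(l-m)\eta)}\prod_{i\in I}\tha(z_i)\prod_{j\in J}\tha(-z_j)\prod_{i\in I,\,j\in J}\frac{\tha(z_j-z_i)}{\tha(\eta+z_i-z_j)}.$$
\end{lemma}

\begin{proof}
We must show that $\ell_I(v_{I'})=\delta_{II'}N_I$. Since $S$ preserves the number of minus signs, we may assume $\#I'=m$. By \eqref{va}, reordering the variables within a block only produces a scalar. Up to such reorderings, we can pass from $(z_{I'},z_{J'})$ to $(z_J,z_I)$ by $\#(I\cap I')\cdot\#(J\cap J')$ exchanges. Turning $-^m+^l$ into $+^l-^m$ requires $lm$ exchanges, so the pairing vanishes unless $I=I'$. In that case, each exchange must contribute the first term of \eqref{vb}. Multiplying these coefficients with \eqref{vo} gives $N_I$.
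\end{proof}

\subsection{Construction of the ground state}
Zinn-Justin \cite{zj} derived exchange and reduction relations for the inhomogeneous ground state from a conjecture on its analytic properties. To be independent of that conjecture, we construct the vector directly. For related constructions in the six-vertex and SOS models, see \cite{rsz,fwz}.

\begin{proposition}\label{gp}
There is an entire function $\Psi=\Psi_N$ from $\mathbb C^N$ to $\operatorname{Hom}(V,V^{\otimes N})$ with the following properties.
\begin{itemize}
\item[(i)] $\Psi(z')=S_{z',z}\Psi(z)$ for each permutation $z'$ of $z$.
\item[(ii)] $\Psi(z_2,\dots,z_N,z_1)$ is obtained from $\Psi(z)$ by moving the first tensor factor to the end.
\item[(iii)] For $z'\in\mathbb C^{n+1}$, $z''\in\mathbb C^n$, $b\in V^{\otimes n}$, $p\in V$ and $x\in\mathbb C$,
\begin{multline}\label{ho}\big\langle h(x;-z')\otimes b,\Psi(z',z'')p\big\rangle\\=D(z')D(z'')\big\langle\ph(x-n\eta-|z'|+|z''|),p\big\rangle\big\langle b,h(-x-(n+1)\eta;z'')\big\rangle.\end{multline}
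\end{itemize}
\end{proposition}

\begin{proof}
Fix a generic $\la$. By Lemma \ref{ol} and \eqref{va}, there is a unique meromorphic solution of (i) such that, for $z'\in\mathbb C^l$ and $z''\in\mathbb C^m$,
\begin{equation}\label{df}\big\langle v_{+^l-^m}(-z',-z''),\Psi(z',z'')p\big\rangle=c_mD(z')D(z'')\big\langle\ph(\la-n\eta-|z'|+|z''|),p\big\rangle,\end{equation}
where
$$c_n=\prod_{j=1}^n\tha(\la+(j+1)\eta)\tha(z''_j),\qquad c_{n+1}=\prod_{j=1}^n\tha(\la+j\eta)\tha(-\eta-z'_j)$$
and $c_m=0$ otherwise. For $N=1$, this gives $\Psi=\id$. In general, $\Psi(z)p$ is a combination of vectors $v_\epsilon(z)$ with $n$ or $n+1$ minus signs. Only $\epsilon=+^{n+1}-^n$ survives contraction with $h(\la;-z')$, so \eqref{ho} holds for $x=\la$. It remains to prove (ii), and that $\Psi$ is entire and independent of $\la$. We use induction on $n$.

Applying \eqref{pq} and \eqref{sq} to \eqref{df} gives
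\begin{equation}\label{qp}\begin{split}\Psi|_{z_j\mapsto z_j+1}&=(-1)^n\sigma_j^z\Psi\sigma^z,\\ \Psi|_{z_j\mapsto z_j+\tau}&=(-1)^n\ee(|z|-Nz_j-n\tau)\,\sigma_j^x\Psi\sigma^x.\end{split}\end{equation}
In the expansion of Lemma \ref{ol}, the poles of $v_I$ are cancelled by $1/N_I$. Hence, $\Psi$ has at most simple poles, along $z_i-z_j\in\Lambda$ and $z_j\in\Lambda$. By (i) and $S(0)=\id$, the residue at $z_i=z_{i+1}$ equals its own negative. Using (i) and \eqref{qp}, it follows that there are no poles of the first kind.

Next, let $(z_i,z_{i+1})=(t,t+\eta)$ and let $\hat z$ be the other variables. We claim that
\begin{equation}\label{red}\Psi_N(z)=(-1)^n\prod_j\tha(\eta+\hat z_j-t)\;s_{i,i+1}\otimes\Psi_{N-2}(\hat z).\end{equation}
Since $S$ has a pole at $-\eta$, (i) forces $\Psi_N=s_{i,i+1}\otimes Y$. By \eqref{fu}, $Y$ is independent of $i$, so it satisfies (i) in $\hat z$. Now use \eqref{df} with $t$ as the last entry of $z'$ and $t+\eta$ as the first entry of $z''$. Pairing these two sites with $s$ gives the factor $\tha(\la+l\eta)\tha(-\eta-t)$. What remains is \eqref{df} for $N-2$, multiplied by the prefactor in \eqref{red}. This proves the claim.

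By \eqref{qp}, the entries of $\Psi$, as functions of $z_N$, satisfy
$$f(z_N+2)=f(z_N),\qquad f(z_N+2\tau)=\ee\big(2(z_1+\dots+z_{N-1})-4n(z_N+\tau)\big)f(z_N).$$
Modulo $2\Lambda$, a non-zero function of this kind has $4n$ more zeroes than poles, and the sum of its divisor is $2(z_1+\dots+z_{N-1})$ plus a constant. Let $z_2,\dots,z_{N-1}$ be generic and consider the cosets $z_j+\eta+\Lambda$, $j<N$. It follows that $f=0$ if $f$ is entire and vanishes on $n$ of these cosets. The same holds if $f$ has at most simple poles on $\Lambda$ and vanishes on $n+1$ of them.

We apply this three times, using \eqref{red}, (i), \eqref{qp} and the induction hypothesis. First, the residue of $\Psi$ at $z_1=0$ vanishes on all $2n\ge n+1$ cosets. It is therefore zero, and $\Psi$ is entire by (i) and \eqref{qp}. Second, the difference of the functions $\Psi$ for two values of $\la$ vanishes on all the cosets. Third, the difference of the two vectors in (ii) vanishes on the $2n-1\geq n$ cosets with $j\geq2$. This completes the induction.
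\end{proof}

\begin{corollary}\label{gc}
The map $\psi=\Psi(u,\dots,u)$ is independent of $u$. For an operator $O$ on $V^{\otimes N}$, define $\bar O\in\operatorname{End}(V)$ by $\langle O\psi p,\psi p'\rangle=\langle\bar Op,p'\rangle$. Then, $\overline{\id}$ is a non-zero scalar and
$$\langle O\rangle_N=\tr\big((1+(-1)^n\sigma^x)\bar O\big)\big/\tr\overline{\id}.$$
\end{corollary}

\begin{proof}
By (i) and (ii), $(\partial_{j+1}-\partial_j)\Psi=S'_{j,j+1}(0)\Psi$ at $(u,\dots,u)$, for all $j$ modulo $N$. Summing over $j$ and using \eqref{sh}, we see that $\psi$ maps into the ground state space. By \eqref{ho}, it is injective, hence onto. Consequently, a ground state is determined by its pairings with the vectors $h(x;-z')\otimes b$. Translating $x$ in \eqref{ho} by $u$ and by $\tau$ shows that $\psi$ is independent of $u$ and that $X\psi=(-1)^n\psi\sigma^x$. It remains to note that $\langle\,,\rangle$ is skew-symmetric and non-degenerate on $V^{\otimes N}$, and that the eigenspaces of $H$ are orthogonal for this form.
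\end{proof}

\section{Chains of finite length}\label{fs}

\subsection{An integral formula}
From now on, $u=\nu+\eta$, and we assume $\nu,\nu\pm\eta\notin\Lambda$. Let
$$\omega(w)=\frac1{\tha(w)^N\tha(\eta-w)^N\tha(w+u)\tha(w+u+\eta)}.$$
For a function $f$ of $w=(w_1,\dots,w_{n+1})$, define
$$\mathcal I(f)=\oint f(w)\prod_{a<b}\tha(w_a-w_b)\tha_1(3w_a-3w_b|3\tau)\prod_a\omega(w_a)\,dw_a,$$
where each variable runs over small circles around $0$ and $-u$. For $x,y\in\mathbb C^k$ with $y$ near $0$, we put
$$T=|w|+\frac{u-n\eta}2,\qquad \delta=|y|-|x|+k\eta,\qquad \beta=\mu-\eta+\frac\delta2,$$
$$R=\prod_{a=1}^{n+1}\prod_{i=1}^k\frac{\tha(w_a-x_i)}{\tha(w_a-y_i-\eta)},\qquad \Omega_j(x;y)=\frac{\mathcal I\big(\tha_j(2T-\delta/2)R\big)}{\mathcal I\big(\tha_1(2T)\big)}.$$

\begin{proposition}\label{fp}
The integral $\mathcal I(\tha_j(2T))$ is non-zero for $j=1$ and zero for $j=2,3,4$. For $k\le n$,
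\begin{multline*}P_{k,N}(\mu,\nu)=\frac{\tha(\mu+(k+1)\eta)}{\tha(\mu+\eta)\tha(\mu+2\eta)}\left(\frac{\tha(\nu-\eta)}{\tha(\nu)}\right)^k\\
\times\big(\tha_1(\beta)\Omega_1+(-1)^n\tha_4(\beta)\Omega_4\big)\Big|_{x=y=0}.\end{multline*}
\end{proposition}

\begin{proof}
Let $\la=\mu+(k+2)\eta$ be generic and $\bar z=(z_1,\dots,z_k)$. Let $O$ act on the first $k$ sites by
$$a\mapsto\big\langle h(\la-k\eta;-\bar z),a\big\rangle\,h(\la+(1-k)\eta;\bar z).$$
When all $z_j=u$, this is the operator defining $P_{k,N}$, multiplied by $\prod_{j=1}^k\tha(\mu+j\eta)\tha(-\nu)$.

Applying Lemma \ref{ol} to the last $N-k$ sites gives
$$\langle O\Psi(z)p,\Psi(-z)p'\rangle=\sum_{I\subseteq\{k+1,\dots,N\}}\frac{A_IB_I}{N_I}.$$
Here, $A_I$ is given by \eqref{df} with $\la$ replaced by $\la-k\eta$, $z'=(\bar z,z_J)$ and $z''=z_I$. In particular, only $m=n$ and $m=n+1$ contribute. The other factor is
$$B_I=\big\langle h(\la+(1-k)\eta;\bar z)\otimes h(-\la;z_I)\otimes h(\la-m\eta;z_J),\Psi(-\bar z,-z_I,-z_J)p'\big\rangle.$$
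If $m=n+1$, the second helix has length $n+1$. If $m=n$, the third and first helices join cyclically into one of length $n+1$. In both cases, (ii) and \eqref{ho} give
$$B_I=c'_m\,D(-z_J,-\bar z)D(-z_I)\big\langle\ph(\la+n\eta+|z|-2|z_I|),p'\big\rangle,$$
where
\begin{align*}c'_n&=\prod_{j=1}^n\tha(\la-j\eta)\prod_{i\in I}\tha(\eta-z_i),\\ c'_{n+1}&=\frac{\prod_{j=1}^{n+1}\tha(\la-j\eta)}{\tha(\la-(k+1)\eta)}\prod_{j\in J}\tha(z_j)\prod_{j=1}^k\tha(\eta+z_j).\end{align*}

Let $t=2|w|-|z|-(n+k/2)\eta$ and $\beta=\mu-\eta+k\eta/2$. Collecting the factors, we find that $A_IB_I/N_I$ is the iterated residue of
\begin{multline*}M_0M_k'\,\langle\ph(\beta+t),p\rangle\langle\ph(\beta-t),p'\rangle\prod_a\prod_{j=1}^k\frac{\tha(w_a-z_j)}{\tha(w_a-z_j-\eta)}\\
\times\frac{\prod_{a\neq b}\tha(w_a-w_b)\tha(\eta+w_a-w_b)}{\prod_a\big(\tha(w_a)\tha(w_a+\eta)\prod_{j=1}^N\tha(z_j-w_a)\tha(\eta+z_j-w_a)\big)}\end{multline*}
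at $w=z_I$ if $m=n+1$, and at $w=(0,z_I)$ if $m=n$. The constants are the same in both cases:
\begin{align*}M_0&=(-\tha'(0)\tha(\eta))^{n+1}\frac{D(z)D(-z)}{\tha(\la)}\prod_{j=1}^N\tha(\eta+z_j),\\
M_k'&=\prod_{i=1}^k\Big(-\tha(\la-(i-1)\eta)\,\tha(\eta+z_i)\prod_{j>k}\frac{\tha(\eta+z_i-z_j)}{\tha(\eta+z_j-z_i)}\Big).\end{align*}
Up to permutations of $w$, these are the only non-zero residues with all $w_a\in\{0,z_1,\dots,z_N\}$. The sum over $I$ is therefore a contour integral, in which we may let all $z_j\to u$.

We then replace $w_a$ by $w_a+u$, so that $t=2T-k\eta/2$, and use
\begin{equation}\label{tri}\tha(w)\tha(\eta+w)\tha(\eta-w)\sim\tha_1(3w|3\tau).\end{equation}
Up to a factor independent of $k$, we obtain
$$\bar Op=M_k'\,\mathcal I\big(\langle\ph(\beta+t),p\rangle\,\ph(\beta-t)\,R\big)\big|_{x=y=0}.$$
Both statements now follow from \eqref{pp} and Corollary \ref{gc}, the first one being the case $k=0$.
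\end{proof}

\subsection{A determinant}
As in \cite{kmst}, the triplication formula \eqref{tri} leads to determinants. To treat the dependence on $T$, we use the identity
\begin{equation}\label{sc}2\tha_1(t-\alpha|\tau)\tha_1(3t+\alpha|3\tau)=\sum_{j=1}^4(-1)^j\tha_j(2t|\tau)\tha_j(2\alpha|3\tau).\end{equation}
It follows by multiplying the Fourier series and changing the summation indices $(a,b)$ to $((a+3b)/2,(b-a)/2)$.

Let $\gamma$ be an auxiliary parameter with $\tha_1(\gamma|3\tau)\neq0$, let $\alpha=(\gamma+n)/2$ and
$$G(x;y)=\frac{\mathcal I\big(\tha(T-\alpha-\delta)\tha_1(3T+\alpha|3\tau)R\big)}{\mathcal I\big(\tha(T-\alpha)\tha_1(3T+\alpha|3\tau)\big)}.$$
By \eqref{sc} and Proposition \ref{fp}, the denominator is non-zero and
\begin{equation}\label{go}\tha_1(\gamma|3\tau)\,G=\vartheta_1\Omega_1-\vartheta_2\Omega_2+(-1)^n(\vartheta_3\Omega_3-\vartheta_4\Omega_4),\end{equation}
where $\vartheta_j=\tha_j(\gamma+3\delta/2|3\tau)$.

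By the elliptic Vandermonde identity,
\begin{align*}\tha(T-\alpha)\prod_{a<b}\tha(w_a-w_b)&\sim\det\big(f_i(w_a)\big),\\ \tha_1(3T+\alpha|3\tau)\prod_{a<b}\tha_1(3w_a-3w_b|3\tau)&\sim\det\big(g_i(w_a)\big).\end{align*}
Here, $(f_i)$ and $(g_i)$ are bases for the $(n+1)$-dimensional spaces $\mathcal F$ and $\mathcal G$ of entire functions with the same quasi-periodicity as the left-hand sides, with respect to $\Lambda$ and $\frac13\mathbb Z+\tau\mathbb Z$, respectively. The products $f_ig_j\omega$ are elliptic. The denominator of $G$ is proportional to $\det(\oint f_ig_j\omega)$, so the pairing $\oint fg\omega$ of $\mathcal F$ and $\mathcal G$ is non-degenerate.

\begin{lemma}\label{dl}
For scalar $x$ and $y$, let $K(x,y)=G(x;y)/\tha(x-y-\eta)$. Then, for any $k$,
\begin{equation}\label{gd}\frac{\prod_{i<j}\tha(x_i-x_j)\tha(y_j-y_i)}{\prod_{i,j}\tha(x_i-y_j-\eta)}\,G(x;y)=\det_{1\le i,j\le k}\big(K(x_i,y_j)\big).\end{equation}
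Moreover, $\oint K(w,y)g(w)\omega(w)\,dw=0$ for $g\in\mathcal G$.
\end{lemma}

\begin{proof}
As a function of $x_1$, the left-hand side of \eqref{gd} has the quasi-periodicity of $\mathcal F$. Integrate it against $g(x_1)\omega(x_1)$. Apart from the factor $g(x_1)\det(g_i(w_a))$, the resulting integrand is antisymmetric in the $n+2$ variables $x_1,w_1,\dots,w_{n+1}$. Since $\dim\mathcal G=n+1$, the integral vanishes. For $k=1$, this is the last statement.

By induction on $k$, the two sides of \eqref{gd} have the same residues at $x_1=y_j+\eta$. Their difference is thus an element of $\mathcal F$ orthogonal to $\mathcal G$, hence zero.
\end{proof}

\section{The infinite chain}\label{is}

\subsection{The limit of the kernel}
For fixed $\mu$, the functions $\nu\mapsto\tha(\nu)^kP_{k,N}$ lie in a finite-dimensional space of entire functions that does not depend on $N$. A similar remark applies to $\mu$. It is therefore enough to prove Theorem \ref{mt} for generic $\mu$ and
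$$0<u<1/6,$$
which we now assume. Let $\rho(w)=\{w\}^N\omega(w)$. This function is regular and non-zero near $0$ and $\eta$. Since $\{\eta-w\}=\{w\}$,
\begin{equation}\label{rr}\rho(0)/\rho(\eta)=\tha(\nu)/\tha(\nu+\eta).\end{equation}

\begin{proposition}\label{lp}
For $\gamma$ outside a discrete set, the functions
$$\Phi_n(w)=\frac{\rho(w)}{\rho(y+\eta)}\,K(w,y)$$
converge as $n\to\infty$, uniformly for $w$ and $y$ near $0$. The limit extends to the unique meromorphic function $\Phi(w)=\Phi(w,y)$ on $\mathbb C$ such that
\begin{gather}\label{tt}\Phi(w-\eta)+\Phi(w)+\Phi(w+\eta)=0,\\
\label{fq}\Phi(w+\tau)=\ee(3w+3\tau/2+\gamma+3\nu)\,\Phi(w),\\
\label{fe}\tha(w+\nu+\eta)\tha(w+\nu-\eta)[w-y+\eta][w-y-\eta]\,\Phi(w)\ \text{ is entire,}\end{gather}
and the residue of $\Phi$ at $y+\eta$ is $1/\tha'(0)$.
\end{proposition}

The equation \eqref{tt} is of the same type as the one defining the spaces of theta functions in \cite{r2}. It implies that $\Phi$ has period $2$, which is the origin of the halved modular parameter.

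\begin{proof}
We begin with uniqueness. Suppose that $\Phi$ satisfies \eqref{tt}--\eqref{fe} and is regular at $y+\eta$. By \eqref{tt}, it is regular at $y-\eta$. Then, \eqref{fq} gives
$$\Phi(w)=c\,\frac{\tha_3\big((w+\nu-\gamma)/2\,|\,\tau/2\big)}{\tha(w+\nu+\eta)\tha(w+\nu-\eta)}.$$
By \eqref{tt}, the residues at $-\nu\pm\eta$ add up to zero. Hence, $c=0$ unless
$$\tha_3\big((\gamma+\eta)/2\,|\,\tau/2\big)=\tha_3\big((\gamma-\eta)/2\,|\,\tau/2\big).$$
This excludes a discrete set of $\gamma$.

Next, we derive an approximate form of \eqref{tt}. Write $\Phi_n=\{w\}^NF$ and $\varepsilon=(-1)^{n+1}$. For $g\in\mathcal G$, we have $g(w+1/3)=\varepsilon g(w)$, and $Fg$ is elliptic. It follows that $F(w+1)=\varepsilon F(w)$ and that $\Phi_n$ satisfies \eqref{fq}.

By Lemma \ref{dl}, the principal parts of $F$ at $0$ and $-u$ annihilate $\mathcal G$. By Serre duality on $\mathbb C/(\frac13\mathbb Z+\tau\mathbb Z)$, they are the principal parts of a meromorphic function $U$ with no other poles on this torus, such that $Ug$ has periods $1/3$ and $\tau$. Let
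$$\tilde\Phi_n(w)=\{w\}^N\big(U(w)-\varepsilon F(w+1/3)\big),$$
which also satisfies \eqref{fq}.

Fix $r$ with $u<r<1/6$ and let $y$ be small. We consider $\Phi_n$ on the strip $-r\le\re w\le\eta+r$ and $\tilde\Phi_n$ on $-\eta-r\le\re w\le r$. Modulo $\tau$, their only possible poles there are simple ones at
\begin{equation}\label{po}\Phi_n:\ -u,\ \tfrac13-u,\ y+\eta;\qquad\quad \tilde\Phi_n:\ -u,\ -u-\eta,\ y-\eta.\end{equation}
Let $\kappa(w)=\{w\}/\{w+1/3\}$. Using $\{w+\eta\}=-\{w\}$, we obtain the exact identities
\begin{align}
\label{ea}\Phi_n(w)-\tilde\Phi_n(w)&=\varepsilon\kappa(w)^N\big(\Phi_n(w+\tfrac13)+\tilde\Phi_n(w-\tfrac13)\big),\\
\label{eb}\tilde\Phi_n(w-\eta)+\Phi_n(w)+\Phi_n(w+\eta)&=\varepsilon\kappa(w)^N\,\tilde\Phi_n(w-\tfrac13).
\end{align}
Since $\tau$ is imaginary, $|\kappa|$ is $\tau$-periodic and equal to $1$ on $\re w=\pm1/6$. By the maximum principle, $\sup|\kappa|<1$ on $|\re w|\le r$.

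Allow $y$ to depend on $n$ and to converge. Let $B_n$ be the maximum of $|\Phi_n|$ and $|\tilde\Phi_n|$ over one period of the boundary lines of their respective strips. After clearing the poles \eqref{po} and multiplying by a Gaussian, these functions become $\tau$-periodic, so the maximum principle applies. Hence, any subsequence of $(\Phi_n,\tilde\Phi_n)/\max(1,B_n)$ has a further subsequence that converges locally uniformly in the open strips, away from the poles.

By \eqref{ea}, the two limits agree where the strips overlap. They define a function on $|\re w|<\eta+r$, which satisfies \eqref{tt} by \eqref{eb}. Using \eqref{tt}, it extends to $\mathbb C$, and \eqref{po} then gives \eqref{fe}.

Suppose that $B_n\to\infty$ along such a subsequence. Since $\Phi_n$ has residue $1/\tha'(0)$ at $y+\eta$, the limit is regular there, and is therefore zero. On the other hand, \eqref{ea} and \eqref{eb} with $\re w=\pm r$ express the values on all four boundary lines through values on pole-free lines in the open strips. The normalized boundary values thus tend to $0$, although their maximum is $1$. This contradiction shows that $B_n$ is bounded. Every limit point of $(\Phi_n)$ then has the stated properties, and the convergence follows from uniqueness. As $y$ was allowed to vary, it is uniform.
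\end{proof}

\subsection{Proof of Theorem \ref{mt}}
We identify the limit by the method of Izergin and Korepin. Let
\begin{multline*}Q(x;y)=\frac{\prod_{i,j}[x_i-y_j+\eta][x_i-y_j-\eta]}{\prod_{i<j}[x_i-x_j][y_j-y_i]}\\
\times\prod_{i=1}^k\frac{\tha(x_i+\nu+\eta)\tha(x_i+\nu-\eta)}{\tha(-\nu-y_i)}\det_{1\le i,j\le k}\big(\Phi(x_i,y_j)\big).\end{multline*}
This function is symmetric in $y$ and entire in $x_1$. By Proposition \ref{lp},
\begin{equation}\label{qq}\begin{split}Q|_{x_1\mapsto x_1+2}&=(-1)^{k+1}Q,\\ Q|_{x_1\mapsto x_1+\tau}&=(-1)^{k+1}\ee\big(\gamma-\nu+2|y|-|x|-(k+1)x_1-(k+2)\tau/2\big)Q.\end{split}\end{equation}
The residue of $\Phi$ at $y\pm\eta$ is $\pm1/\tha'(0)$. Hence,
\begin{equation}\label{qr}Q|_{x_1=y_1\pm\eta}=\frac{[\eta]}{[1]}\prod_\xi[\xi-y_1\pm\eta]\;Q(\hat x;\hat y),\end{equation}
where $\xi$ runs over $-\nu$, $1-\nu$ and the entries of $\hat x$ and $\hat y$.

By Lemma \ref{dl} and Proposition \ref{lp}, $Q=\lim_{n\to\infty}\Gamma G$ near $x=y=0$, where
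\begin{multline*}\Gamma=\prod_{i,j}\frac{[x_i-y_j+\eta][x_i-y_j-\eta]}{\tha(x_i-y_j-\eta)}\prod_{i<j}\frac{\tha(x_i-x_j)\tha(y_j-y_i)}{[x_i-x_j][y_j-y_i]}\\
\times\prod_i\frac{\tha(x_i+\nu+\eta)\tha(x_i+\nu-\eta)\rho(x_i)}{\tha(-\nu-y_i)\rho(y_i+\eta)}.\end{multline*}
By the maximum principle, the convergence holds also when variables coincide. By \eqref{rr},
\begin{equation}\label{g0}\Gamma|_{x=y=0}=\left(\frac{[2/3][1]}{[1/3]}\right)^{k^2}\left(-\frac{\tha(\nu-\eta)}{C[1]}\right)^k.\end{equation}

The factor $\Gamma$ does not depend on $\gamma$, and the four functions $\vartheta_j$ in \eqref{go} are linearly independent in $\gamma$. It follows that the limits
$$Q_j=\lim_{n\to\infty}\Gamma\Omega_j\quad(j=1,2),\qquad Q_j=\lim_{n\to\infty}(-1)^n\Gamma\Omega_j\quad(j=3,4)$$
exist, extend to entire functions of $x_1$, and satisfy
\begin{equation}\label{qd}\tha_1(\gamma|3\tau)\,Q=\vartheta_1Q_1-\vartheta_2Q_2+\vartheta_3Q_3-\vartheta_4Q_4.\end{equation}

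\begin{lemma}\label{il}
The function $W_k(x;y;\mu)=\tha_1(\beta)Q_1+\tha_4(\beta)Q_4$ is given by
\begin{equation}\label{wz}W_k(x;y;\mu)=\frac{C[\mu+k\eta][\mu+(k-1)\eta]}{[\eta][1]^k}\,Z_{k+1}(x,-\nu;\,y,1-\nu;\,\mu).\end{equation}
\end{lemma}

\begin{proof}
For $k=0$, both sides equal $\tha(\mu-\eta)$. We proceed by induction.

Under $x_1\mapsto x_1+2$, both $\vartheta_1$ and $\tha_1(\beta)$ change sign, whereas $\vartheta_4$ and $\tha_4(\beta)$ are fixed. Under $x_1\mapsto x_1+\tau$,
\begin{align*}(\vartheta_1,\vartheta_4)&\mapsto-\ti\,\ee(\gamma+3\delta/2-3\tau/4)\,(\vartheta_4,\vartheta_1),\\ (\tha_1(\beta),\tha_4(\beta))&\mapsto-\ti\,\ee(\beta-\tau/4)\,(\tha_4(\beta),\tha_1(\beta)),\end{align*}
and $\vartheta_2$, $\vartheta_3$ are similarly interchanged. Insert \eqref{qd} in \eqref{qq} and compare coefficients of the $\vartheta_j$. We find that these two shifts multiply $W_k$ by $(-1)^{k+1}$ and by
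$$(-1)^{k+1}\ee\big(|y|+1-\nu+\mu-(k+1)(x_1+\eta+\tau/2)\big),$$
respectively. By \eqref{zq}, the same holds for the right-hand side of \eqref{wz}.

Let $\hat\delta$ be the value of $\delta$ for $(\hat x;\hat y)$. Then, $\delta=\hat\delta$ at $x_1=y_1+\eta$, and $\delta=\hat\delta+2\eta$ at $x_1=y_1-\eta$. In both cases, the $\vartheta_j$ are the same as for $(\hat x;\hat y)$, so each $Q_j$ satisfies \eqref{qr}. Consequently, so does $W_k$, with $\mu$ replaced by $\mu+\eta$ on the right for the lower sign. By Lemma \ref{zl} and $[\mu+(k+1)\eta]=-[\mu+(k-2)\eta]$, the right-hand side of \eqref{wz} obeys the same two recursions.

The difference of the two sides is thus a theta function of $x_1$ of order $k+1$, which vanishes at the $2k\geq k+1$ points $y_j\pm\eta$. If it were non-zero, the sum of its zeroes would depend on the generic parameter $\mu$. Hence, it vanishes identically.
\end{proof}

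Combining Proposition \ref{fp} with \eqref{g0} gives
$$\lim_{N\to\infty}P_{k,N}=\frac{\tha(\mu+(k+1)\eta)}{\tha(\mu+\eta)\tha(\mu+2\eta)}\left(\frac{[1/3]}{[2/3][1]}\right)^{k^2}\left(\frac{-[1]}{[\nu][\nu+1]}\right)^kW_k(0;0;\mu).$$
We insert \eqref{wz}, write $\tha(x)=C[x][x+1]$ and use
\begin{gather*}[\mu+(k-1)\eta][\mu+k\eta][\mu+(k+1)\eta]=(-1)^{k-1}[\mu][\mu+\eta][\mu+2\eta],\\ [\mu+1+2\eta]=-[\mu+1-\eta].\end{gather*}
This yields \eqref{mf} and completes the proof of Theorem \ref{mt}.

\end{document}
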